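# Non-renormalizability of isochronous hamiltonians, and the optimal accuracy of counterterms depending on the actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Gallavotti conjectured that a perturbed system of Diophantine harmonic oscillators becomes conjugate to the unperturbed one after subtracting an analytic counterterm depending only on the actions. This is stated as a theorem in the literature, in particular by Gentile and Mastropietro. We show that it is false, and we find the sharp statement which replaces it. (1) The conjugation can always be achieved up to an error $e^{-c/|\varepsilon|}$, and this order cannot be improved. (2) There are analytic perturbations for which, at every $\varepsilon\neq0$, no analytic counterterm exists; with at least three degrees of freedom, no smooth one exists. (3) With at least five degrees of freedom, a single analytic perturbation destroys the analytic integrability of every function of the actions with non-resonant gradient at the origin.*

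*Keywords: classical mechanics, isochronous systems, Lindstedt series, counterterms, renormalization, non-integrability.*

## 1. Introduction

The KAM theorem does not apply directly to perturbed harmonic oscillators, whose unperturbed frequencies do not depend on the actions. Moser [M] showed that one torus with the unperturbed Diophantine frequency is recovered by adding a term linear in the actions. Rüssmann [R1] showed that the whole system is integrable when its Birkhoff normal form is linear. Gallavotti [G] asked whether this can always be forced by subtracting an analytic function of the actions, in analogy with Wick ordering.

For perturbations linear in the actions the answer is positive, [M], [DS], [R2]. A positive answer in general is Theorem 1.4 of Gentile and Mastropietro [GM], who credit the first proof to Eliasson [E]. A version for resonant vector fields is stated by Écalle and Vallet [EV]. The result is still quoted as established, for instance in [Ar].

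We prove that the general answer is negative, and we determine how much of the statement survives. The obstruction is not due to small divisors. A variation of the counterterm acts through its average over the deformed tori, along which the actions oscillate by $O(\varepsilon)$. In the simplest case this average multiplies $e^{\kappa A}$ by the Bessel function $I_0(\varepsilon\kappa)$, which has zeros at $|\kappa|\sim1/|\varepsilon|$.

**1.1.** Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, let $\langle\cdot\rangle$ be the average over the angles, and let $|\cdot|$ be the maximum norm. Consider
$$
H(\alpha,A)=\omega\cdot A+f(\alpha,A;\varepsilon)-N(A),\qquad \alpha\in\mathbb T^\ell,\quad A\in\mathbb R^\ell. \tag{1.1}
$$
Set $\mathcal D_s=\{|\mathrm{Im}\,\alpha|<s,\ |A|<s\}$. We call $f$ *admissible* if it is real for real arguments and holomorphic on some $\mathcal D_{2\rho}\times\{|\varepsilon|<\varepsilon_1\}$, with $|f|\le F|\varepsilon|$ there.

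The vector $\omega$ always has rationally independent components. It is *Diophantine* if $C_0|\omega\cdot\nu|\ge|\nu|^{-\tau}$ for all integer $\nu\ne0$. In that case the Hamilton–Jacobi equation
$$
\omega\cdot\partial_\alpha S+f(\alpha,P+\partial_\alpha S;\varepsilon)-N(P+\partial_\alpha S;\varepsilon)=0 \tag{1.2}
$$
has a unique formal solution $S=\sum_{k\ge1}\varepsilon^kS^{(k)}$, $N=\sum_{k\ge1}\varepsilon^kN^{(k)}$ with $\langle S\rangle=0$. Indeed, at order $k$ it prescribes $\omega\cdot\partial_\alpha S^{(k)}-N^{(k)}$ in terms of lower orders.

We call $H$ *isochronous of class $C^k$ on $|A|<\rho$* if there is a $C^k$ diffeomorphism $\Theta$ with the following properties. It maps $\mathbb T^\ell\times V$, with $V\subset\mathbb R^\ell$ open, onto an open set containing $\mathbb T^\ell\times\{|A|<\rho\}$. It is homotopic to the inclusion. All the curves $\Theta(\psi+\omega t,P)$ are motions of $H$.

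Theorem 1.4 of [GM] asserts the following.

> **(G)** For Diophantine $\omega$ and admissible $f$ there is $N(A;\varepsilon)$, analytic near $(0,0)$, such that $H$ is analytically isochronous near $A=0$ for all small real $\varepsilon$.

Our basic example is built from
$$
\varphi_\mu(\alpha,A)=\frac{A}{\sqrt{(1-A\cos2\alpha)^2-A^2}}-A+\mu A^2\cos2\alpha=O(A^2),
$$
where $\alpha$ and $A$ are scalars, by setting
$$
f(\alpha,A;\varepsilon)=\omega_1\varepsilon^{-1}\varphi_\mu(\alpha_1,\varepsilon A_1). \tag{1.3}
$$
This $f$ is admissible. For $\ell\ge2$ we may also take $\mu=A_2$, which is a constant of motion.

The first theorem is the corrected, and optimal, form of (G).

**1.2. Theorem.**

*(a) Let $\omega$ be Diophantine and $f$ admissible. There are $c,C>0$ such that $|N^{(k)}(A)|\le C^kk!$ for $|A|<\rho$. For every small real $\varepsilon\ne0$ there are an integer $Q$ of order $1/|\varepsilon|$ and an analytic symplectic map $\Phi$ on $\mathcal D_\rho$ such that, with $N=\sum_{k<Q}\varepsilon^kN^{(k)}$,*
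$$
|N|+|\Phi-\mathrm{id}|\le C|\varepsilon|,\qquad |H\circ\Phi-\omega\cdot A|\le e^{-c/|\varepsilon|}\quad\text{on }\mathcal D_\rho .
$$

*(b) Let $\ell\ge2$, and let $f$ be (1.3) with $\mu=A_2$. Given $\rho,M_0>0$, there is $C$ with the following property for every small real $\varepsilon\neq0$. If $N$ is real on the reals and holomorphic on $|A|<\rho$, with $|N|\le M_0|\varepsilon|$, then along some motion in $|A|<\rho$ the mean velocity of $\alpha_1$ differs from $\omega_1$ by at least $e^{-C/|\varepsilon|}$.*

By (a), the motions stay $O(\varepsilon)$-close to unperturbed ones for times exponentially large in $1/|\varepsilon|$, whatever the value of $\tau$. By (b), applied on a smaller ball, and the Cauchy estimate, the remainder in (a) cannot be made smaller than $e^{-C/|\varepsilon|}$.

The next theorem holds at fixed $\varepsilon$. It assumes neither smallness of $N$ nor any regularity of $N$ in $\varepsilon$.

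**1.3. Theorem.**

*(a) Let $\ell\ge1$. For almost every real $\mu$, the perturbation (1.3) admits, for no real $\varepsilon\ne0$, an analytic $N$ making $H$ isochronous near $A=0$. Its formal counterterm diverges at every $A$ with $A_1\ne0$. For $\ell\ge2$ the non-existence also holds with $\mu=A_2$.*

*(b) Let $\ell\ge3$. There are an admissible $f$ and $t_0>0$ such that, if $0<|\varepsilon|\rho\le t_0$ and $k\ge\pi/(|\varepsilon|\rho)$, no $N\in C^k$ makes $H$ isochronous of class $C^k$ on $|A|<\rho$. In particular, for every $\varepsilon\neq0$, no smooth counterterm exists on any neighbourhood of $A=0$.*

**1.4.** One could weaken (G) by asking only for integrability, with frequencies that vary from torus to torus. We call a hamiltonian *analytically integrable near $A=0$* if there are real analytic $S(\alpha,P)$ and $K(P)$ such that
$$
H(\alpha,P+\partial_\alpha S)=K(P),\qquad S(\alpha,0)=0, \tag{1.4}
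$$
and $(\alpha,P)\mapsto(\alpha,P+\partial_\alpha S)$ is a diffeomorphism near $\mathbb T^\ell\times\{0\}$. The weaker statement also fails.

**1.5. Theorem.** *Let $\ell\ge5$. There is $f(\alpha,A)$, real analytic near $\mathbb T^\ell\times\{0\}$ and vanishing at $A=0$, with the following property. For every real $\varepsilon\ne0$ and every real analytic $h(A)$ such that $\nabla h(0)$ has rationally independent components, $h+\varepsilon f$ is not analytically integrable near $A=0$.*

In §2 we study (1.3) and prove Theorem 1.3(a). Theorem 1.2(b) is proved in §3, Theorem 1.5 in §4, Theorem 1.3(b) in §5 and Theorem 1.2(a) in §6. In §7 we compare the results with earlier work.

## 2. Recursive formulae in one degree of freedom

Write $\varphi_\mu=\sum_{j\ge2}\varphi_j(\alpha)A^j$. Given parameters $\lambda,z$ and a formal series $K=\nu P+\sum_{j\ge2}K_jP^j$ with $\nu\ne0$, we look for $h=\sum_{j\ge1}h_jA^j$ and $a=\sum_{j\ge1}a_j(\alpha)P^j$ such that
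$$
h(a)+\lambda z^{-1}\varphi_\mu(\alpha,za)=K(P),\qquad\langle a\rangle=P. \tag{2.1}
$$
When $K=P$ and $\lambda=z=1$, we write the solution as $h=A-N^*$, with
$$
N^*(A;\mu)=\sum_{n\ge2}N_n(\mu)A^n .
$$

**2.1. Lemma.** *Equation (2.1) has a unique solution. The coefficient $h_n$ is a polynomial of degree at most $n-1$ in each of $z,\lambda,\mu$. For $n\geq2$, its coefficient of $z^{n-1}$, denoted $p_n(\lambda)$, does not depend on the $K_j$, and $p_n(\nu)=-\nu N_n(\mu)$.*

**2.2.** *Proof of Lemma 2.1.* The first order gives $h_1=\nu$ and $a_1=1$. If $[\,\cdot\,]_n$ denotes the coefficient of $P^n$, order $n\ge2$ reads
$$
\nu a_n+h_n+\lambda z^{n-1}\varphi_n+\sum_{j=2}^{n-1}\big(h_j+\lambda z^{j-1}\varphi_j\big)[a^j]_n=K_n .
$$
The average determines $h_n$, and then $a_n$ is determined.

Suppose that $h_i$ and $a_i$ have degree at most $i-1$ for $i<n$. Then $[a^j]_n$ has degree at most $n-j$, which gives the degree bounds at order $n$.

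Since $K_n$ has degree $0<n-1$, the top coefficients in $z$ satisfy the recursion with $z=1$ and all $K_j=0$. For $\lambda=\nu$, division by $\nu$ turns it into the recursion defining $N^*$. ∎

**2.3. Lemma.** *Let $0<j_1<j_2<\cdots$ be the zeros of the Bessel function $J_0$. For odd $n\ge3$,*
$$
N_n'(0)=(-1)^{(n-1)/2}\,\frac{(n+1)!}{3}\sum_{s\ge1}j_s^{1-n},\qquad\text{hence}\qquad |N_n'(0)|\ge3^{-n}(n+1)!\,. \tag{2.2}
$$

**2.4.** *Proof of Lemma 2.3.* Put $\gamma=\cos2\alpha$ and $H_0=A+\varphi_0$. The level curves of $H_0$ are
$$
a=\frac{x}{1+x\gamma},\qquad H_0(\alpha,a)=\frac{x}{\sqrt{1-x^2}}=\langle a\rangle .
$$
Thus $N^*(A;0)=0$, and $P=x/\sqrt{1-x^2}$.

Denote by a dot the derivative in $\mu$ at $\mu=0$. Differentiating (2.1), and using $\partial_AH_0\,\partial_Pa=1$, gives
$$
\dot a=\big(\dot N^*(a)-a^2\gamma\big)\,\partial_Pa .
$$
Since $\langle\dot a\rangle=0$, integration in $P$ yields
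$$
\sum_{n\ge2}\frac{N_n'(0)}{n+1}\,\langle a^{n+1}\rangle=\frac13\langle\gamma a^3\rangle .
$$

Apply the formal Borel transform $x^{j+1}\mapsto\kappa^j/j!$. By the binomial series it sends $a^{n+1}$ to $\kappa^ne^{-\kappa\gamma}/n!$. Moreover $\langle e^{-\kappa\gamma}\rangle=I_0(\kappa)$ and $\langle\gamma e^{-\kappa\gamma}\rangle=-I_0'(\kappa)$. The product formula $I_0(\kappa)=\prod_s(1+\kappa^2/j_s^2)$ then gives
$$
\sum_{n\ge2}\frac{N_n'(0)}{(n+1)!}\,\kappa^n=-\frac{\kappa^2}{6}\,\frac{I_0'(\kappa)}{I_0(\kappa)}=-\frac{\kappa^3}{3}\sum_{s\ge1}\frac1{\kappa^2+j_s^2}.
$$
Expanding the right hand side proves the identity in (2.2). The inequality follows from $j_1<3$. ∎

**2.5. Corollary.** *For almost every real $\mu$, the series $N^*(\cdot\,;\mu)$ has radius of convergence zero.*

**2.6.** *Proof of Corollary 2.5.* We use polynomial dependence on the parameter, as in Pérez-Marco [PM]. If the claim fails, there are $C$ and a set $E\subset[-R,R]$ of measure $|E|>0$ on which $|N_n(\mu)|\le C^n$ for all $n$.

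By Remez's inequality, a polynomial of degree at most $n$ which is bounded by $1$ on $E$ is bounded by $(8R/|E|)^n$ on $[-R,R]$. By Markov's inequality, its derivative is at most $n^2/R$ times that bound. Hence $|N_n'(0)|\le C_1^n$, contradicting (2.2). ∎

**2.7.** *Proof of Theorem 1.3(a).* Suppose that an analytic $N$ makes $H$ isochronous. The actions $A_i$, $i\ge2$, are conserved, and we fix them near zero. Subtract a constant, use $\varepsilon A_1$ as the action, and multiply $H$ by $\varepsilon/\omega_1$. We obtain a hamiltonian $A+\varphi_\mu(\alpha,A)-\tilde N(A)$, with $\tilde N$ analytic and $\tilde N(0)=0$, all of whose motions near $A=0$ have mean velocity $1$.

On the invariant circle $A=0$ this gives $\tilde N'(0)=0$. The nearby level curves are therefore analytic graphs $A=a(\alpha,P)$ with $\langle a\rangle=P$. If $K(P)$ is their energy, their mean velocity is $K'(P)$, so $K=P$.

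By Lemma 2.1, the Taylor series of $\tilde N$ is $N^*$, which contradicts Corollary 2.5. If $\mu=A_2$, then $\tilde N$ is jointly analytic in $(A,\mu)$, which contradicts (2.2).

Finally, the same rescaling shows that the formal solution of (1.2) is $N=\omega_1\sum_{n\ge2}\varepsilon^{n-1}N_n(\mu)A_1^n$. It diverges when $A_1\ne0$. ∎

## 3. Lower bound on the frequency defect

We first show that a small frequency defect forces many Taylor coefficients of the counterterm to be close to the formal ones.

Fix $n\geq2$ and $r>0$. Let $\mathcal B$ be the Banach algebra of polynomials in a variable $E$, modulo $E^n$, with norm $\|u\|=\sum_j|u_j|r^j$. Write a hamiltonian as $A\,(1+G(\alpha,A)-y(A))$ and its level curve of energy $E$ as $A=E(1+u)$. Then
$$
u=C_u(y-G),\qquad\text{where}\quad (C_ug)(E)=(1+u)\,g\big(E(1+u)\big). \tag{3.1}
$$

**3.1. Lemma.** *Suppose that $\|G(\alpha,\cdot)\|\le1/(80n)$ for all $\alpha\in\mathbb T$. For $\|y\|\le1/(20n)$, equation (3.1) has a solution $u(y)$ in $\mathcal B$. There is $y^*$ in the same ball such that $\langle u(y^*)\rangle=0$, and*
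$$
\|y-y^*\|\le\tfrac43\,\|\langle u(y)\rangle\| .
$$

**3.2.** *Proof of Lemma 3.1.* We have $C_uE^j=E^j(1+u)^{j+1}$, with $j+1\le n$. Hence, for $\|u\|,\|u'\|\le1/(10n)$, the operator norms satisfy
$$
\|C_u-1\|\le\tfrac19,\qquad\|C_u-C_{u'}\|\le\tfrac{10}9\,n\,\|u-u'\| .
$$
Since $\|y-G\|\le1/(16n)$, the right hand side of (3.1) maps this ball into itself with Lipschitz constant less than $1/14$. This defines $u(y)$, and $\|u(0)\|\le1/(72n)$.

For two data $y,y'$ with solutions $u,u'$,
$$
u-u'=C_u(y-y')+(C_u-C_{u'})(y'-G).
$$
It follows first that $\|u-u'\|\le\frac65\|y-y'\|$, and then that $\|u-u'-(y-y')\|\le\frac14\|y-y'\|$.

Thus $y\mapsto y-\langle u(y)\rangle$ maps the ball of radius $1/(20n)$ into itself with Lipschitz constant $1/4$. Its fixed point is $y^*$, and the stated estimate follows. ∎

**3.3.** *Proof of Theorem 1.2(b).* Rescale time so that $\omega_1=1$, changing $M_0$ accordingly. Put $A_2=\mu$ and $A_i=0$ for $i>2$, write $(\alpha,A)$ for $(\alpha_1,A_1)$, and subtract the value of $H$ at $A=0$. The hamiltonian becomes
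$$
A(1+G-y),\qquad G=\frac{\varphi_\mu(\alpha,\varepsilon A)}{\varepsilon A},\qquad y=\frac{N(A,\mu)-N(0,\mu)}{A}.
$$

For small $\varepsilon$, the level curve $a(\alpha,E;\mu)$ is holomorphic in $|E|<3\rho/4$, $|\mu|<\rho$. Its action $I=\langle a\rangle$ satisfies $\partial_EI=1+O(\varepsilon)$ on $|E|,|\mu|<\rho/2$. The mean velocity of $\alpha$ is $1/\partial_EI$.

Let $d_0$ be the supremum of $|\partial_EI-1|$ for real $|E|,|\mu|<\rho/2$. Let $d$ be the supremum for complex $|E|,|\mu|\le\rho/4$. The two-constants theorem, applied in each variable, gives $d\le d_0^{\theta}$ with an absolute $\theta>0$. It therefore suffices to prove $d\ge e^{-C/|\varepsilon|}$.

Choose an odd $n$ with $18\le n\rho|\varepsilon|\le36$. We may assume $d\le1/(80n)$, since otherwise there is nothing to prove. From $\partial_EI|_{E=0}=1/(1-y(0))$ we get $|y(0)|\le1/(40n)$.

For $r\le\rho/8$, the Cauchy estimates give
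$$
\|G\|+\|y-y(0)\|\le C_1|\varepsilon|r .
$$
We can thus fix $r$, independently of $\varepsilon$ and $N$, so that Lemma 3.1 applies for all $|\mu|\le\rho/4$.

Equation (3.1) determines $u$ uniquely, order by order. So $u(y)$ is the truncation of $a/E-1$, and $\|\langle u(y)\rangle\|\le2d$. By the recursion of Lemma 2.1, $y^*=\sum_{j=2}^n\varepsilon^{j-1}N_j(\mu)E^{j-1}$. Comparing the top coefficients of $y$ and $y^*$ gives
$$
|\varepsilon|^{n-1}|N_n(\mu)|\le2M_0|\varepsilon|\rho^{-n}+3d\,r^{1-n},\qquad|\mu|\le\rho/4 .
$$

Now use the Cauchy estimate in $\mu$, the bound (2.2), and $n!\ge(n/3)^n$:
$$
\Big(\frac2\rho\Big)^n\le\Big(\frac{n|\varepsilon|}9\Big)^n\le\frac4\rho\Big(2M_0|\varepsilon|\rho^{-n}+3d\,r^{1-n}\Big).
$$
For small $\varepsilon$, the first term on the right is less than half of the left hand side. Hence $d\ge e^{-C_2n}\ge e^{-C/|\varepsilon|}$. ∎

## 4. Non-integrability for all counterterms

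Write $\alpha'=(\alpha_1,\dots,\alpha_4)$, and similarly $A'$ and $P'$. For $k\in\mathbb Z^4$, put $\hat k=(k_2,k_3,k_4)$.

Choose a set $\mathcal K\subset\mathbb Z^4$ whose directions are dense, and whose vectors $\hat k$ are nonzero and pairwise non-parallel. This can be done by selecting successively one vector in each cone of a countable base of open cones.

Fix $\mu$ as in Corollary 2.5, and define
$$
f=A_3A_2^{-1}\varphi_\mu(\alpha_1,A_2A_1)+A_5W(\alpha'),\qquad
W=\sum_{k\in\mathcal K}\sum_{n\ne0}e^{-|nk|}e^{ink\cdot\alpha'} . \tag{4.1}
$$
This function is real analytic near $A=0$. Suppose that $H=h+\varepsilon f$ satisfies (1.4). Normalize $\langle S\rangle=0$, and put $\omega=\nabla h(0)$.

We will show that the second term of (4.1) forces the frequency to have constant direction, and that the first term makes this impossible.

**4.1. Lemma.** *On the slice $P_5=\dots=P_\ell=0$, the function $S$ depends on no angle other than $\alpha_1$, and $K=\Psi(\omega'\cdot P')$ for an analytic $\Psi$ with $\Psi'(0)=1$.*

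**4.2.** *Proof of Lemma 4.1.* On the torus labelled by $P$, the angles $\psi=\alpha+\partial_PS$ move with constant velocity $\nabla K(P)$. On $A=0$ we have $\dot\alpha=\omega+\varepsilon W(\alpha')e_5$. As $W$ has zero average, $\nabla K(0)=\omega$.

By analyticity, non-resonant tori are then dense, both among all tori near $P=0$ and among those of the slice. On such a torus every orbit is dense. Hence, if $A_i=P_i+\partial_{\alpha_i}S$ is conserved on it, then $\partial_{\alpha_i}S=0$ there.

This shows that $S$ does not depend on $\alpha_i$ for $i\ge5$. On the slice we then have $A_5=0$, so $A_2,A_3,A_4$ are conserved as well. The first assertion follows.

Fix $P$ in the slice and put $\Omega=\nabla_{P'}K$. By the first assertion, $\alpha'=\psi'+b(\psi_1)$ with $b$ analytic and periodic, and $A$ depends only on $\psi_1$. Differentiating (1.4) in $P_5$ gives
$$
\Omega\cdot\partial_{\psi'}(\partial_{P_5}S)+\varepsilon W\big(\psi'+b(\psi_1)\big)=\partial_{P_5}K-\partial_{A_5}h(A).
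$$
The right hand side depends only on $\psi_1$.

Suppose that $k\cdot\Omega=0$ for some $k\in\mathcal K$. Take the Fourier coefficient of index $nk$, with $n\neq0$. The first term and the right hand side contribute nothing. Only one term of $W$ has the required last three indices. Therefore
$$
\int_{\mathbb T}e^{ink\cdot b(\psi_1)}\,d\psi_1=0\qquad\text{for all }n\ne0 .
$$
So $k\cdot b$ maps Lebesgue measure to Lebesgue measure modulo $2\pi$. This is impossible: the real periodic function $k\cdot b$ has a critical point, and maps an interval of length $\delta$ around it into an interval of length $o(\delta)$.

Thus each $k\cdot\Omega$, $k\in\mathcal K$, keeps a constant sign on a ball of the slice. Since the directions in $\mathcal K$ are dense, $\Omega$ is everywhere a multiple of $\omega'$. This is the second assertion. ∎

**4.3.** *Proof of Theorem 1.5.* Restrict further to $\omega_2P_2+\omega_3P_3+\omega_4P_4=0$, solving for $P_4$. Put $z=P_2$ and $\lambda=\varepsilon P_3$. After subtracting $\Psi(0)$, equation (1.4) becomes
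$$
\tilde h(a;z,\lambda)+\lambda z^{-1}\varphi_\mu(\alpha_1,za)=\Psi(\omega_1P_1)-\Psi(0),\qquad a=P_1+\partial_{\alpha_1}S .
$$
Here $\tilde h$ is jointly analytic near the origin. The right hand side does not depend on $(z,\lambda)$.

For $P_1=0$, the function $a$ has zero average, so it vanishes somewhere. The line $A_1=0$ is a level curve and $\partial_{A_1}H\ne0$ near it, so $a$ vanishes identically. We are therefore in the situation of Lemma 2.1, with $\nu=\omega_1$.

The polynomial $p_n(\lambda)$ is the coefficient of $A_1^nz^{n-1}$ in $\tilde h$, and it has degree at most $n-1$. The Cauchy estimates for $\tilde h$ bound all its coefficients by $C^n$. Evaluating this polynomial at $\lambda=\omega_1$ gives
$$
|\omega_1N_n(\mu)|=|p_n(\omega_1)|\le C_1^n .
$$
This contradicts the choice of $\mu$. ∎

## 5. Absence of smooth counterterms

We now construct tori for which the averaging operator is singular on polynomials, at real values of a parameter. Write $\theta=(\alpha_1,\alpha_2)$, $\bar A=(A_1,A_2)$, $\bar\omega=(\omega_1,\omega_2)$, and $J(\alpha_1,\alpha_2)=(\alpha_2,-\alpha_1)$.

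Choose a real trigonometric polynomial $w$ such that
$$
w\circ J=-w,\qquad\langle\cos\pi w\rangle<0 .
$$
A Fejér mean of $\mathrm{sign}(\cos\alpha_1-\cos\alpha_2)$ of high order has these properties. Let $\chi$ be the zero-average solution of $\Delta\chi=2w$. Set
$$
v=J\nabla\chi,\qquad M(\theta,t)=1+t\,Dv(\theta).
$$
On homogeneous polynomials $p$ of degree $m$ in two variables, define
$$
(L_m(t)p)(P)=\big\langle p(M^TP)\det M\big\rangle_\theta .
$$

**5.1. Lemma.** *There is $m_0\ge2$ such that, for every $m\ge m_0$, the operator $L_m(t)$ is singular for some $t\in(0,\pi/m)$.*

**5.2.** *Proof of Lemma 5.1.* Use the Fischer hermitian product, for which the product of $(\xi\cdot P)^m$ and $(\eta\cdot P)^m$ is $(\xi\cdot\bar\eta)^m$. The substitution $p\mapsto p(M^TP)$ sends $(\xi\cdot P)^m$ to $(M\xi\cdot P)^m$. Its adjoint is therefore the substitution with $M$ transposed.

From $\chi\circ J=-\chi$ we get $Dv(J\theta)=Dv(\theta)^T$. Since $J$ preserves measure, $L_m(t)$ is self-adjoint for real $t$.

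For $\xi=(1,i)/\sqrt2$ one computes $M\xi\cdot\bar\xi=1+itw$. The expectation of $L_m(\pi/m)$ in the unit vector $(\xi\cdot P)^m$ is thus
$$
\big\langle(1+i\pi w/m)^m\det M\big\rangle\ \longrightarrow\ \langle e^{i\pi w}\rangle=\langle\cos\pi w\rangle<0\qquad(m\to\infty).
$$
As $L_m(0)$ is the identity, its lowest eigenvalue crosses zero on $(0,\pi/m)$ for all large $m$. ∎

Fix $t_0\le\pi/m_0$ so that $t_0Dv$ has euclidean operator norm at most $1/2$. For $|t|\le t_0$, the change of variables
$$
\psi=\theta+tv(\theta),\qquad\bar A=M^TB
$$
preserves the Liouville form. Given a real entire function $g=\sum_{m\ge2}g_m$, with $g_m$ homogeneous of degree $m$, set
$$
f=\bar\omega\cdot(B-\bar A)+t\,g(B),\qquad B=(M^T)^{-1}\bar A,\qquad t=\varepsilon A_3 . \tag{5.1}
$$
This perturbation is admissible. We choose $g$ in 5.5.

**5.3. Lemma.** *Let $|\varepsilon|\rho\le t_0$ and $k\ge2$. Suppose that $N\in C^k$ makes (1.1), with $f$ as in (5.1), isochronous of class $C^k$ on $|A|<\rho$. Then, for each $|t|<|\varepsilon|\rho$, the equation*
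$$
\bar\omega\cdot\partial_\psi S+t\,g(P+\partial_\psi S)-\bar N\big(M^T(P+\partial_\psi S)\big)=\mathrm{const} \tag{5.2}
$$
*has a solution near $P=0\in\mathbb R^2$, with $\bar N$ and $\partial_\psi S$ of class $C^k$ and $\partial_\psi S(\psi,0)=0$.*

**5.4.** *Proof of Lemma 5.3.* Let $A^0=(0,0,t/\varepsilon,0,\dots,0)$. The torus $A=A^0$ is invariant. It contains an orbit closure, which is one of the tori $\Theta(\mathbb T^\ell\times\{P\})$, and so it coincides with that torus. The nearby tori of the family are graphs $A=b(\alpha,P)$, with $\partial_Pb$ invertible.

These graphs are Lagrangian, by Herman's argument [H]. In the coordinates of $\Theta$, the restriction of the symplectic form is invariant under a minimal translation flow. It is therefore constant and, being exact, zero.

The map $P\mapsto\langle b\rangle$ is a local diffeomorphism. Otherwise $(\partial_Pb\,\xi)\cdot d\alpha$ would be exact for some $\xi\ne0$, and would vanish somewhere. We may thus relabel the tori so that $b=P+\partial_\alpha S$.

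On each torus $H$ has a constant value $K(P)$. Differentiating in $P$ and averaging along a motion gives $\nabla K=\omega$.

The actions $A_i$, $i\ge3$, are conserved, hence constant on each torus. So $S$ depends on no angle other than $\theta$. Fix $P_i=A_i^0$ for $i\ge3$, let $\bar N$ be the corresponding restriction of $N$, and pass to the variables $(\psi,B)$. This preserves cohomology classes and gives (5.2). ∎

**5.5.** *Proof of Theorem 1.3(b).* Expand (5.2) in $P$, writing $S_m$ and $\bar N_m$ for the homogeneous parts of degree $m$. With $n=\nabla\bar N(0)$, the first order is
$$
\bar\omega\cdot\partial_\psi S_1=n\cdot M^T(P+\partial_\psi S_1).
$$
Evaluate it at $P=n$ and at a critical point of $S_1(\cdot,n)$. This gives $n\cdot M^Tn=0$, hence $n=0$. Since $\omega_1/\omega_2$ is irrational, it follows that $\partial_\psi S_1=0$.

At order $m\ge2$ we obtain
$$
\bar\omega\cdot\partial_\psi S_m+t\,g_m(P)-\bar N_m(M^TP)=Y_m, \tag{5.3}
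$$
where $Y_m$ depends only on $g_j$, $\bar N_j$ and $\partial_\psi S_j$ with $j<m$. As $d\psi=\det M\,d\theta$, the average in $\psi$ is
$$
t\,g_m-L_m(t)\bar N_m=\langle Y_m\rangle_\psi . \tag{5.4}
$$

Let $t_m$ be the first positive zero of $\det L_m(t)$, or $+\infty$ if there is none. Call $m\ge2$ a *record* if $t_m<t_0$ and $t_m<t_j$ for all $2\le j<m$.

We choose the $g_m$ inductively. If $m$ is not a record, set $g_m=0$.

If $m$ is a record, take $t=t_m$. The operators $L_j(t_m)$, $2\le j<m$, are invertible. Hence the equations (5.3) of order less than $m$ have at most one solution $(\bar N_j,\partial_\psi S_j)$, and it does not depend on $g_m$.

Choose a real polynomial $e_m$ outside the range of $L_m(t_m)$, with coefficients at most $1/m!$ in modulus. By (5.4), the equations up to order $m$ cannot be soluble both for $g_m=0$ and for $g_m=e_m$. Take a value for which they are not soluble. The resulting $g$ is entire.

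Now let $0<|\varepsilon|\rho\le t_0$ and $k\ge\pi/(|\varepsilon|\rho)$. Then $k\ge m_0$, and Lemma 5.1 gives $t_k<|\varepsilon|\rho$. The smallest $m\in[2,k]$ minimizing $t_m$ is a record, and $t_m<|\varepsilon|\rho$. At $t=t_m$, Lemma 5.3 would provide a solution of (5.3) up to order $m$, which is excluded by construction. ∎

## 6. Renormalization with exponentially small error

We use a Newton scheme which doubles the perturbative order at each step, as in [R1]. The idea of extracting factorial bounds from such a scheme on small discs in $\varepsilon$ appears in [BL]. The specific point here is an approximate inversion of the averaging operator.

**6.1. Proposition.** *Let $\omega$ be Diophantine and $f$ admissible. There are $c,C>0$ with the following property. For each $Q=2^p$, set $r=c/Q$. There are a function $\hat N(A;\varepsilon)$ and a composition $\Phi$ of hamiltonian flows, holomorphic on $\mathcal D_{3\rho/2}\times\{|\varepsilon|<r\}$ and real on the reals, such that*
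$$
R=(\omega\cdot A+f-\hat N)\circ\Phi-\omega\cdot A=O(\varepsilon^Q),\qquad|\hat N|+|\Phi-\mathrm{id}|+|R|\le Cr .
$$
*Both $\hat N$ and $\Phi-\mathrm{id}$ vanish at $\varepsilon=0$.*

**6.2.** *Proof of Proposition 6.1.* All bounds are uniform in $|\varepsilon|<r$. Set
$$
b=\tau+\ell+2,\qquad q=2^{-b},\qquad\delta_j=\frac{\rho}{24}\,2^{-j},\qquad\eta_j=Frq^j,\qquad\sigma=\frac{4Br}{q}.
$$
The constant $B$ is fixed below, independently of $c$ and $Q$. Put $s_0=2\rho$ and $s_{j+1}=s_j-2^j\sigma-3\delta_j$. If $c$ is small, then $s_p\ge3\rho/2$.

We construct $\hat N_j$ and $\Phi_j$, starting from $\hat N_0=0$ and $\Phi_0=\mathrm{id}$, such that on $\mathcal D_{s_j}$
$$
(\omega\cdot A+f-\hat N_j)\circ\Phi_j=\omega\cdot A+R_j,\qquad|R_j|\le\eta_j,\qquad R_j=O(\varepsilon^{2^j}).
$$
We also require $|\Phi_j-\mathrm{id}|\le Br$ and $\Phi_j-\mathrm{id}=O(\varepsilon)$.

*Correction of the counterterm.* For a function $g$ of the actions, define $Tg=\langle g\circ\Phi_j\rangle-g$. If $|g|\le1$ on $|A|<s$, with $s\le s_j$, Schwarz's lemma gives
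$$
|Tg|\le\frac{2Br}{\sigma}=\frac q2\qquad\text{on }|A|<s-\sigma .
$$
Moreover $T$ raises the order in $\varepsilon$ by at least one. Set
$$
\delta N=\sum_{i=0}^{2^j-1}(-T)^i\langle R_j\rangle,\qquad G=R_j-\delta N\circ\Phi_j .
$$
Then $|\delta N|\le2\eta_j$ on $|A|<s_j-(2^j-1)\sigma$. On $\mathcal D_{s_j-2^j\sigma}$ we have $|G|\le3\eta_j$ and $G=O(\varepsilon^{2^j})$. The sum telescopes, so that
$$
\langle G\rangle=(-T)^{2^j}\langle R_j\rangle=O(\varepsilon^{2^{j+1}}),\qquad|\langle G\rangle|\le\tfrac12q\eta_j .
$$

*Correction of the coordinates.* Solve $\omega\cdot\partial_\alpha\chi=G-\langle G\rangle$ with $\langle\chi\rangle=0$. The Diophantine condition and the Cauchy estimates give
$$
|\nabla\chi|\le C_1\delta_j^{1-b}\eta_j\qquad\text{on }\mathcal D_{s_j-2^j\sigma-2\delta_j}.
$$
The quantity $\delta_j^{-b}\eta_j=\delta_0^{-b}Fr$ is small for small $c$. Hence the flow $\phi^t$ of $\chi$ maps $\mathcal D_{s_{j+1}}$ into that domain for $0\le t\le1$.

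Put $\hat N_{j+1}=\hat N_j+\delta N$ and $\Phi_{j+1}=\Phi_j\circ\phi^1$. The new remainder is
$$
R_{j+1}=\langle G\rangle+\int_0^1\big\{tG+(1-t)\langle G\rangle,\chi\big\}\circ\phi^t\,dt .
$$
The integral is $O(\varepsilon^{2^{j+1}})$. It is bounded by $C_2\delta_j^{-b}\eta_j^2$, which is at most $q\eta_j/2$ if $c$ is small.

Finally,
$$
|\Phi_{j+1}-\mathrm{id}|\le\sum_{i\le j}C_1\delta_i^{1-b}\eta_i\le2C_1\delta_0^{1-b}Fr .
$$
The induction closes with $B=2C_1\delta_0^{1-b}F$. Take $\hat N=\hat N_p$ and $\Phi=\Phi_p$. ∎

**6.3.** *Proof of Theorem 1.2(a).* The map $\Phi$ is exact symplectic, so it sends the torus $A=P$ onto a graph $A=P+\partial_\alpha S$. Thus $\hat N$ solves (1.2) modulo $\varepsilon^Q$. By uniqueness, its Taylor coefficients of order $k<Q$ are the $N^{(k)}$, and $|N^{(k)}|\le Cr^{1-k}$. Choosing $k<Q\le2k$ gives the factorial bound.

Given a small $\varepsilon$, choose $Q=2^p$ so that $r/4<|\varepsilon|\le r/2$. Then
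$$
|R|\le Cr\,2^{-Q},\qquad\Big|\hat N-\sum_{k<Q}\varepsilon^kN^{(k)}\Big|\le2Cr\,2^{-Q}.
$$
For small $\varepsilon$, $\Phi$ maps $\mathcal D_\rho$ into $\mathcal D_{3\rho/2}$. Since $Q>c/(4|\varepsilon|)$, the theorem follows after renaming the constants. ∎

## 7. A comparison with earlier work

**7.1.** Theorem 1.3(a) contradicts [GM, Theorem 1.4]. Since (1.3) is small and $O(|A|^2)$, it also contradicts the local statement attributed to Eliasson in the introduction of [Ar]. We know [E] only through these two accounts, and make no claim about its exact formulation.

If one asks for a single torus, and lets the counterterm depend on that torus, the statement is true and is Moser's theorem [M]. However, [GM] explicitly seeks one function $N(A;\varepsilon)$ making the system integrable. The KAM theorem of [GM], their Theorem 1.2, is not affected by our results.

The step which appears to fail is item (5) at the end of [GM, §8], where a counterterm attached to a vertex is itself expanded in trees. That counterterm is differentiated with respect to the actions, and the derivatives fall on the vertices of the inserted tree. After repeated insertions, a vertex can carry a number of derivatives comparable to the perturbative order. The Cauchy estimates then produce a factorial which the combinatorial weight of that vertex no longer compensates. Formula (2.2) shows that such factorials need not cancel.

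**7.2.** The abstract of [EV] states that, under Bryuno's condition, every resonant analytic vector field becomes analytically linearizable after subtracting its unique resonant correction. Corollary 2.5 gives a planar counterexample to this statement.

Indeed, put $A=(p^2+q^2)/2$ and $A\cos2\alpha=(p^2-q^2)/2$. Then $A+\varphi_\mu$ is analytic at the origin. Its vector field $X$ has eigenvalues $\pm i$, so there are no small divisors.

The formal field $Z$ generated by $N^*$ is resonant. By (2.1), the Birkhoff normal form of $A+\varphi_\mu-N^*$ is $A$, so $X-Z$ is formally linearizable. No other resonant field has this property, because the lowest order term of its difference from $Z$ would be a resonant term that cannot be removed. Hence the correction is $Z$, and it diverges for almost every $\mu$.

**7.3.** The divergence results of Pérez-Marco [PM] and Krikorian [K] concern the Birkhoff normal form of a hamiltonian with no counterterm at one's disposal. In Theorem 1.5 the perturbation is fixed first, and the integrable part is then arbitrary. The use of resonances in 4.2 follows Poincaré [P]. The failure of invertibility of mean value operators at zeros of Bessel functions is classical in integral geometry; see [Z].

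**7.4.** The counterexamples at fixed $\varepsilon$ all have an invariant torus on which the actions are constant. We do not know whether a generic perturbation admits, at fixed $\varepsilon$, an exact counterterm that is not analytic in $\varepsilon$. We also do not claim that the thresholds $\ell\ge3$ and $\ell\ge5$ are optimal.
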